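\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
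\newtheorem{rem}[thm]{Remark}

\title{Universality of temperature chaos in a random field\\ and the chaos exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a random external field makes every Ising system with tight local fields chaotic in temperature, whatever its interactions. For $N$ spins, the overlap of configurations sampled at inverse temperatures $\beta$ and $\beta+\delta_N$ concentrates around its Gibbs average whenever $N^{-1/2+\varepsilon}\le|\delta_N|=o(1)$. The same holds at two fixed temperatures with irrational ratio. We then treat the Sherrington--Kirkpatrick model in a random field. For Gaussian fields we obtain chaos at polynomially small temperature differences. For a class of fields with heavier tails we determine the exponent at low temperature: there is chaos above $N^{-1/2+\varepsilon}$ and none at scale $o(N^{-1/2})$. The proofs use neither the Parisi formula nor ultrametricity. They combine an extremal argument with the periodicity of Gibbs averages in an imaginary field.
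\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chaos in temperature and its scale}

Fisher and Huse \cite{FH} and Bray and Moore \cite{BM} predicted that an arbitrarily small change of temperature replaces the dominant states of a spin glass by unrelated ones. This is tested on the overlap of two configurations drawn at two temperatures in the same disorder. When replica symmetry is broken, the overlap at equal temperatures fluctuates under the Gibbs measure. Chaos means that these fluctuations disappear once the temperatures are separated.

Several glassy models are not chaotic. This was shown by Kurkova \cite{Ku} for the random energy model (REM), by Subag \cite{Su} for spherical pure $p$-spin models at low temperature, and by Pain and Zindy \cite{PZ} for the two-dimensional discrete Gaussian free field (DGFF). The last work is our starting point. It shows that the internal structure of the pure states perturbs their weights differently at different temperatures, and that this strictly lowers the mean overlap. For the DGFF the perturbation of the log-weights is of order one, which is too little for chaos.

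For states made of $N$ thermally active spins, one expects entropy differences of order $\sqrt N$, and hence chaos when $|\beta-\beta'|\gg N^{-1/2}$. This is the level crossing picture, see Krzakala and Martin \cite{KM}. For the Sherrington--Kirkpatrick (SK) model it agrees with the free energy cost of order $N(\beta-\beta')^2$ computed by Rizzo and Crisanti \cite{RC}. Two questions arise: how general is this mechanism, and is $1/2$ the true exponent?

The rigorous results for spin glasses concern specific mean-field models at fixed temperatures. Chen and Panchenko \cite{CP1} and Chen \cite{Ch} treated certain non-proportional changes of the coefficients of mixed $p$-spin models. Panchenko \cite{Pa} proved chaos in generic even mixtures. Spherical mixtures were studied in \cite{CP3,BSZ}. Recently, Aronow and Lopatto \cite{AL} proved chaos for the zero-field SK model at any two distinct temperatures. To our knowledge, no earlier result covers general interactions or identifies the scale at which temperature chaos appears in a spin glass. In this paper we address both questions for systems in a random field.

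\subsection{Ising systems in a random field}

The configuration space is $\{-1,1\}^N\times\Omega_N$, where $\Omega_N$ is an arbitrary finite set of auxiliary variables, usually a single point. We write $\sigma$ for a configuration, $\sigma_1,\dots,\sigma_N$ for its spins, and $\sigma^{(i)}$ for the configuration with spin $i$ reversed. Let $U_N$ be any real function of $\sigma$, possibly random. Let $(h_i)$ be i.i.d.\ and independent of $U_N$, with a law that does not depend on $N$. We set
\[
H_N(\sigma)\coloneqq U_N(\sigma)+\sum_{i=1}^Nh_i\sigma_i,
\qquad
\cG_{\beta,N}(\sigma)\coloneqq\frac{\e^{\beta H_N(\sigma)}}{Z_{\beta,N}}.
\]
Given the disorder, let $(\sigma,\tau)$ have law $\cG_{\beta,N}\otimes\cG_{\beta',N}$. We denote by $\la\cdot\ra$, $\var$ and $\cov$ the mean, variance and covariance under this law. Our object of study is
\[
V_N(\beta,\beta')\coloneqq\E\big[\var(R)\big],
\qquad\text{where } R\coloneqq\frac1N\sum_{i=1}^N\sigma_i\tau_i .
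\]
Throughout the paper, \emph{chaos} means that $V_N\to0$. This is the quenched, or weak, form of chaos of \cite{Cha,CP1}.

We say that the \emph{local fields are tight} if $K_i\coloneqq\frac12\max_\sigma|U_N(\sigma)-U_N(\sigma^{(i)})|$ satisfies
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\P(K_i>K)=0.
\end{equation}
This holds for the Edwards--Anderson model on any graphs of bounded degree, with any coupling law, including $\pm J$. It also holds for diluted $p$-spin models, random $k$-SAT, and deterministic bounded interactions of finite range.

The SK model does not satisfy \eqref{eq:tight} and is treated separately. It is given by
\begin{equation}\label{eq:SK}
U_N(\sigma)=\frac1{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j,
\qquad h_i=\kappa\zeta_i+k_i .
\end{equation}
Here $\kappa>0$, the $g_{ij}$ and $\zeta_i$ are standard Gaussian, the $k_i$ have an arbitrary common law, and all these variables are independent. The density $\varrho$ of $h_1$ is positive and bounded, and we measure its tail by
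\[
\nu\coloneqq\limsup_{y\to+\infty}\frac{-2\log\varrho(y)}{y^2}\in[0,\kappa^{-2}].
\]

\subsection{The overlap at two nearby temperatures}

Our first result requires no symmetry, no geometry and no randomness of the interactions.

\begin{thm}\label{thm:general}
Assume \eqref{eq:tight}, and that $h_1$ has a positive continuous density on $\R$. Let $\beta>0$.
\begin{enumerate}
\item If $\delta_N\to0$ and $|\delta_N|\ge N^{-1/2+\varepsilon}$ for some $\varepsilon>0$, then $V_N(\beta,\beta+\delta_N)\to0$.
\item If $\beta'>0$ and $\beta'/\beta$ is irrational, then $V_N(\beta,\beta')\to0$.
\end{enumerate}
\end{thm}

Thus the behavior of the REM and the DGFF cannot occur in any such system, even if the field is a Gaussian of arbitrarily small variance. Random couplings can also play the role of the field, which gives a result for models with no field at all.

\begin{cor}\label{cor:EA}
Consider the Hamiltonian $\sum_{xy\in E}J_{xy}\sigma_x\sigma_y$ on graphs of bounded degree with $|E|=N$ edges, where the $J_{xy}$ are i.i.d.\ with a positive continuous density on $\R$. Both conclusions of Theorem~\ref{thm:general} hold with $R$ replaced by the link overlap $N^{-1}\sum_{xy\in E}\sigma_x\sigma_y\tau_x\tau_y$.
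\end{cor}

Our second result identifies the chaos exponent of the SK model for a class of random fields.

\begin{thm}\label{thm:SK}
Consider the SK model \eqref{eq:SK}.
\begin{enumerate}
\item Let $\beta>0$ and $0<\alpha<\frac1{2(1+\nu)}$. If $\delta_N\to0$ and $|\delta_N|\ge N^{-\alpha}$, then $V_N(\beta,\beta+\delta_N)\to0$.
\item Assume that $h_1$ has the law of $s\zeta_1$, where $s\ge\kappa$ is independent of $\zeta_1$ and $\E[s^2]<\infty$. There is $\beta_0<\infty$ such that, for every $\beta\ge\beta_0$ and $\delta_N=o(N^{-1/2})$,
\[
\liminf_{N\to\infty}V_N(\beta,\beta+\delta_N)>0.
\]
\end{enumerate}
\end{thm}

If $s$ is unbounded in Part (ii), then $\nu=0$. This is the case when the field is the sum of independent centered Gaussian and Laplace variables, both of which may be arbitrarily small. The two parts then match: for every $\beta\ge\beta_0$,
\[
V_N(\beta,\beta+N^{-\alpha})\ \text{ tends to $0$ if $0<\alpha<\tfrac12$, and stays away from $0$ if $\alpha>\tfrac12$.}
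\]
For a purely Gaussian field, Part (i) gives chaos for $\alpha<\kappa^2/(2+2\kappa^2)$.

The proof reduces temperature chaos to chaos under independent noise, which is easy. We allow ourselves to replace some of the $h_i$ by deterministic values, at a price $\lambda$ per site, and we maximize the overlap variance. If $\lambda\gg1/N$, the maximizer leaves most sites untouched. At each untouched site the mean variance must be constant in $h_i$, up to an error $\lambda$. Now $h_i$ enters the two Gibbs measures through $\e^{-2\beta h_i}$ and $\e^{-2\beta'h_i}$, which have different imaginary periods. By analytic continuation, the mean variance is then insensitive to \emph{separate} changes of this field in the two systems, provided $\lambda$ is polynomially smaller than $(\beta-\beta')^2$. So independent noise hardly changes the variance, although it is known to destroy it.

\begin{rem}
The exponent in Theorem~\ref{thm:general} is the natural one for every system with $\E[\max|H_N|]\le CN$. Since $\partial_b\cG_{b,N}=(H_N-\la H_N\ra_b)\cG_{b,N}$, we have
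\begin{equation}\label{eq:stability}
|V_N(\beta,\beta')-V_N(\beta,\beta)|
\le3\,\E\|\cG_{\beta',N}-\cG_{\beta,N}\|_{1}
\le3\left|\int_\beta^{\beta'}\big(\E\var_b(H_N)\big)^{1/2}\diff b\right|,
\end{equation}
where the index $b$ refers to $\cG_{b,N}$. Moreover $\int_0^\infty\var_b(H_N)\diff b\le2\max|H_N|$. Hence $V_N(\beta,\beta+\delta_N)-V_N(\beta,\beta)\to0$ in $L^1_{\mathrm{loc}}(\mathrm d\beta)$ when $\delta_N=o(N^{-1/2})$.
\end{rem}

\begin{rem}
We do not prove that $\la R\ra$ is asymptotically deterministic, which is the strong form of chaos obtained in \cite{Pa,AL}. Our method does not cover fixed temperatures with rational ratio. It also leaves open the exponent of the SK model in a Gaussian, constant or zero field.
\end{rem}

\subsection{Organization of the paper}

Section~\ref{sec:general} contains the main estimate and the proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:EA}. Section~\ref{sec:SK} deals with the SK model. The classical tools that we need are collected in Appendix~\ref{app}.

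\section{Chaos for general interactions}\label{sec:general}

\subsection{Structure of the proof of Theorem \ref{thm:general}}

We first state two estimates for a finite system and deduce the theorem from them. They are proved in the next two subsections.

Fix $0<\beta_-<\beta_+$ and let $\beta,\beta'\in[\beta_-,\beta_+]$. Consider a system as above with $n$ spins and interaction $U$, whose i.i.d.\ fields take values in a compact interval $W$. For $b\in\{\beta,\beta'\}$ and $a\in\R^n$, let $\mu_{b,a}$ be the probability measure proportional to $\exp(bU(\sigma)+\sum_ia_i\sigma_i)$. The ratio
\[
\rho_i(b,a)\coloneqq\e^{2a_i}\,\frac{\mu_{b,a}(\sigma_i=-1)}{\mu_{b,a}(\sigma_i=1)}
\]
does not depend on $a_i$. We assume that, for some $K\ge0$ and $\lambda\in[1/n,1]$,
\begin{equation}\label{eq:ratio}
\P\big(|\log\rho_i(b,a)|>2bK\big)\le\lambda
\qquad\text{for all } i\le n,\ a\in\R^n,\ b\in\{\beta,\beta'\}.
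\end{equation}
Define the connected open sets
\[
D_b\coloneqq\{z\in\C:|\operatorname{Im}z|<\pi/4\}\cup\{z\in\C:\operatorname{Re}z>bK+2\}.
\]
Let $\cC$ be the class of holomorphic functions $g$ on $D_\beta\times D_{\beta'}$ such that $|g|\le1$ and
\begin{equation}\label{eq:periodic}
g(z+\ii\pi,z')=g(z,z'+\ii\pi)=g(z,z')
\quad\text{if }\operatorname{Re}z>\beta K+2,\ \operatorname{Re}z'>\beta'K+2 .
\end{equation}
Write $\mathcal Dg\coloneqq|\partial_z^2g|+|\partial_{z'}^2g|$ and set
\[
\Delta(\lambda)\coloneqq\sup\Big\{\E\big[\mathcal Dg(\beta h_1,\beta'h_1)\big]:\ g\in\cC,\ \E|g(\beta h_1,\beta'h_1)|\le\lambda\Big\}.
\]
This quantity does not involve $U$. The first estimate says that it controls the overlap.

\begin{prop}\label{prop:extremal}
For $\vartheta\in\{0,1\}$, let $F_\vartheta\coloneqq\frac1{4n}\sum_{i\le n}(\sigma_i-\vartheta)(\tau_i-\vartheta)$. Under \eqref{eq:ratio}, with an absolute constant $C$,
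\[
\E\big[\var(F_\vartheta)\big]\le C\Big(\Delta(\lambda)+\lambda+\frac1{\lambda n}\Big)^{1/3}.
\]
\end{prop}

The second estimate is deterministic. It is the source of the exponent $1/2$.

\begin{lem}\label{lem:periods}
Let $m\ge3$ be an integer and $\eta\in(0,1)$. There are $\delta_0>0$, $L>2/\beta_-$ and $C$, depending only on $m,\eta,\beta_\pm$, with the following property. Assume that $\delta\coloneqq|\beta-\beta'|\in(0,\delta_0]$ and $x\ge K+L$. If $g\in\cC$ and $\int_x^{x+1}|g(\beta y,\beta'y)|\diff y\le\lambda\le1$, then
\[
\mathcal Dg(\beta y,\beta'y)\le C\Big(\frac{\lambda^{1-\eta}}{\delta^2}+\delta\,\e^{-2m\beta_-(x-K)}\Big)
\qquad\text{for all } y\in[x,x+1].
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In Part (i), put $\beta'_N=\beta+\delta_N$ and $\beta'=\beta$; we may assume $\varepsilon<1/2$. In Part (ii), put $\beta'_N=\beta'$ and $\varepsilon=1/4$. Choose $\beta_-<\beta_+$ with $\beta,\beta'\in(\beta_-,\beta_+)$. Let $\lambda_N=N^{-1+\varepsilon}$, and let $L$ be given by Lemma~\ref{lem:periods} with $m=3$ and $\eta=\varepsilon/2$. Fix $K$, set $x=K+L$, and take $W=[-B,B]$ with $B\ge x+1$.

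Let $I=\{i:K_i\le K,\ h_i\in W\}$ and $n=|I|$. We condition on $U_N$, $I$ and $(h_i)_{i\notin I}$. We regard the spins outside $I$ as auxiliary variables and include their fields in $U$. The fields in $I$ are then i.i.d., with a fixed density that is bounded below on $W$. Moreover $|\log\rho_i(b,a)|\le2bK$ surely for $i\in I$.

We have $|R-4(n/N)F_0|\le1-n/N$. We apply Proposition~\ref{prop:extremal} if $n\ge N/2$, and the bound $\var(R)\le1$ otherwise. This gives
\begin{equation}\label{eq:reduction}
V_N(\beta,\beta_N')\le C\big(\Delta_N+\lambda_N+2N^{-\varepsilon}\big)^{1/3}+2\,\E[1-n/N],
\end{equation}
where $\Delta_N$ is $\Delta(\lambda_N)$ for the pair $(\beta,\beta_N')$. By \eqref{eq:tight}, the $\limsup$ of the last term is arbitrarily small if $K$ and $B$ are large. It remains to show that $\Delta_N\to0$ for fixed $K$ and $B$.

Let $g_N$ be admissible in the definition of $\Delta_N$. By Montel's theorem, we may assume that $g_N$ converges locally uniformly on $D_\beta\times D_{\beta'}$, together with its derivatives. The limit $g$ satisfies \eqref{eq:periodic}. It suffices to prove that $\mathcal Dg(\beta y,\beta'y)=0$ for all $y\in W$.

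In Part (i), $\lambda_N^{1-\eta}/\delta_N^2\le N^{-\varepsilon/2}$ and $\delta_N\to0$. By Lemma~\ref{lem:periods}, $\partial_z^2g(\beta y,\beta y)$ and $\partial_{z'}^2g(\beta y,\beta y)$ vanish for $y\in[x,x+1]$. Being analytic in $y$, they vanish on $\R$.

In Part (ii), $g(\beta y,\beta'y)$ vanishes for $y\in[x,x+1]$, hence for all complex $y$ with $\operatorname{Re}y>K+2/\beta_-$. Replacing $y$ by $y+\ii\pi k/\beta$ and using \eqref{eq:periodic}, we get
\[
g\big(\beta y,\ \beta'y+\ii\pi(k\beta'/\beta+l)\big)=0,
\qquad y\in[x,x+1],\quad k,l\in\Z .
\]
The numbers $k\beta'/\beta+l$ are dense in $\R$. So $g(\beta y,\cdot)\equiv0$ for each $y\in[x,x+1]$, and therefore $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EA}]
Split $E$ into a bounded number of matchings. It suffices to treat the contribution of one matching $M$ to the link overlap. Along a subsequence, either $|M|=o(N)$ and this contribution is negligible, or $|M|\ge cN$ for some $c>0$.

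In the second case, for each edge $xy\in M$ replace the variables $(\sigma_x,\sigma_y)$ by $(\sigma_x\sigma_y,\sigma_y)$. View the products $\sigma_x\sigma_y$ as spins with fields $J_{xy}$, and all other variables as auxiliary. Reversing one of these spins amounts to reversing $\sigma_x$. This affects a bounded number of edges outside $M$, so \eqref{eq:tight} holds. Theorem~\ref{thm:general} applies, with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

\subsection{An extremal system}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
All constants in this proof are absolute. Let $\Gamma(a,a')\in[0,1]$ be the variance of $F=F_\vartheta$ under $\mu_{\beta,a}\otimes\mu_{\beta',a'}$. Since $|F|\le1$, its first and second partial derivatives are bounded by a constant.

For $S\subset\{1,\dots,n\}$ and $\mathbf y\in W^S$, let $h^{S,\mathbf y}$ be the vector $h$ with its coordinates in $S$ replaced by $\mathbf y$. Let $\xi,\xi'$ be standard Gaussian vectors in $\R^n$, independent of each other and of everything else. For $t\ge0$, define
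\[
P(S,\mathbf y,t)\coloneqq\E\big[\Gamma(a,a')\big],
\qquad a=\beta h^{S,\mathbf y}+\sqrt{t/n}\,\xi,
\quad a'=\beta'h^{S,\mathbf y}+\sqrt{t/n}\,\xi' .
\]
We have to bound the value $P_0$ of $P$ at $S=\emptyset$ and $t=0$. The heat equation gives
\begin{equation}\label{eq:heat}
\partial_tP=\frac1{2n}\sum_{i=1}^n\E\big[(\partial_{a_i}^2+\partial_{a_i'}^2)\Gamma(a,a')\big].
\end{equation}

\emph{Step 1: independent noise destroys the variance.} We claim that
\begin{equation}\label{eq:noise}
P(S,\mathbf y,t)\le t^{-1/2}.
\end{equation}
This is a version of the quenched disorder chaos bounds of \cite{Cha,CP2}. Under a product measure, $\Gamma$ is at most the mean variance in $\sigma$ given $\tau$, plus the mean variance in $\tau$ given $\sigma$. For fixed $\tau$, we can write $F=c_1+c_2\,v\cdot\sigma$, where $v$ is a unit vector and $c_2^2\le1/(4n)$. Gaussian integration by parts in the direction $v$ yields
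\[
\sqrt{t/n}\;\E\big[\var_{\mu_{\beta,a}}(v\cdot\sigma)\big]
=\E\big[(v\cdot\xi)\,\mu_{\beta,a}(v\cdot\sigma)\big]\le\sqrt n,
\]
where only $\xi$ is integrated. The law of $\tau$ does not depend on $\xi$, so the first mean variance has expectation at most $1/(4\sqrt t)$. The same holds for the second, and \eqref{eq:noise} follows.

\emph{Step 2: the maximizer.} Let
\[
\gamma\coloneqq C_1\Big(\Delta(\lambda)+\lambda+\frac1{\lambda n}\Big),
\qquad T\coloneqq\gamma^{-2/3},
\]
with $C_1\ge1$ to be chosen. Since $\gamma\ge n^{-1/2}$, we have $T\le n^{1/3}$. By compactness, there is a triple $(S,\mathbf y,t)$ with $t\in[0,T]$ that maximizes
\[
J(S,\mathbf y,t)\coloneqq P(S,\mathbf y,t)-\lambda|S|+\gamma t .
\]
This triple is deterministic. We fix it and write $P$ for $P(S,\mathbf y,t)$. Comparison with $S=\emptyset$ at the same $t$ gives $|S|\le1/\lambda$.

Let $i\notin S$. For real $z,z'$, let $\Gamma_i(z,z')$ be $\Gamma(a,a')$ with $a_i$ and $a_i'$ replaced by $z+\sqrt{t/n}\,\xi_i$ and $z'+\sqrt{t/n}\,\xi_i'$. Put $f_i(z,z')\coloneqq\E[\Gamma_i(z,z')]$. Adding $i$ to $S$ cannot increase $J$, so $f_i(\beta y,\beta'y)\le P+\lambda$ for all $y\in W$. On the other hand, $\E[f_i(\beta h_i,\beta'h_i)]=P$ by independence. Hence
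\begin{equation}\label{eq:flat}
\E\big|f_i(\beta h_i,\beta'h_i)-P\big|\le2\lambda .
\end{equation}

\emph{Step 3: analytic continuation.} Let $\mathcal E_i$ be the event that
\[
|\log\rho_i(\beta,a)|\le2\beta K,\qquad
|\log\rho_i(\beta',a')|\le2\beta'K,\qquad
\sqrt{t/n}\,\max(|\xi_i|,|\xi_i'|)\le1 .
\]
It does not depend on $h_i$, $z$ or $z'$. As $a$ and $a'$ are independent of $U$, assumption \eqref{eq:ratio} gives
\[
\P(\mathcal E_i^c)\le2\lambda+4\e^{-n/(2T)}\le C\lambda .
\]

The measure of $\sigma$ that defines $\Gamma_i(z,z')$ is
\[
\frac{\mu^++w\mu^-}{1+w},
\qquad w=\rho_i(\beta,a)\exp\big(-2z-2\sqrt{t/n}\,\xi_i\big),
\]
where the conditional measures $\mu^\pm$ given $\sigma_i=\pm1$ do not depend on $z$. We use this formula for complex $z$. If $|\operatorname{Im}z|<\pi/4$, then $\operatorname{Re}w\ge0$. If $\operatorname{Re}z>\beta K+2$, then $|w|\le\e^{-2}$ on $\mathcal E_i$. In both cases $(1+|w|)/|1+w|\le2$. The same applies to $\tau$ and $z'$.

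Thus, on $\mathcal E_i$, the function $\Gamma_i$ is holomorphic on $D_\beta\times D_{\beta'}$, is bounded by $20$ and satisfies \eqref{eq:periodic}. Together with \eqref{eq:flat}, this shows that for a large enough constant $C_2$,
\[
g_i\coloneqq\frac{\E[\Gamma_i\1_{\mathcal E_i}]-P}{C_2}
\quad\text{belongs to $\cC$ and satisfies}\quad
\E|g_i(\beta h_i,\beta'h_i)|\le\lambda .
\]
At real points, the second derivatives of $\E[\Gamma_i\1_{\mathcal E_i^c}]$ are bounded by $C\lambda$. So the term of index $i$ in the sum in \eqref{eq:heat} is at most $C(\Delta(\lambda)+\lambda)$ in absolute value.

\emph{Step 4: conclusion.} There are at most $1/\lambda$ terms with $i\in S$, and each is bounded. Therefore, at the maximizer,
\[
|\partial_tP|\le C_3\Big(\Delta(\lambda)+\lambda+\frac1{\lambda n}\Big),
\]
where $C_3$ does not depend on $C_1$. Choose $C_1>C_3$. Then $\partial_tJ>0$, which forces $t=T$. By \eqref{eq:noise},
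\[
P_0\le J(S,\mathbf y,T)\le T^{-1/2}+\gamma T=2\gamma^{1/3}.\qedhere
\]
\end{proof}

\subsection{Two imaginary periods}

\begin{proof}[Proof of Lemma \ref{lem:periods}]
By symmetry it suffices to bound $\partial_{z'}^2g$. Put $\theta=\beta'/\beta-1$, so that $|\theta|$ is of order $\delta$. We choose $\delta_0$ so that $|\theta|\le1/(2m)$.

The function $u(z)\coloneqq g(\beta(x+z),\beta'(x+z))$ is holomorphic and bounded by $1$ on the disc $|z|<L-2/\beta_-$, and $\int_0^1|u|\le\lambda$. If $L$ is large enough, Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:small}
|u(z)|\le C\lambda^{1-\eta}\qquad\text{for }|z|\le1+m\pi/\beta_- .
\end{equation}

Fix $y\in[x,x+1]$ and let $r\coloneqq\e^{4-2\beta'(y-K)}$. Enlarging $L$, we may assume that $r\le1/8$. By \eqref{eq:periodic}, the function
\[
\psi(w)\coloneqq g\big(\beta y,\ \beta'y-\tfrac12\log w\big)
\]
is well defined and holomorphic for $0<|w|<1/r$. It is bounded by $1$, so it extends holomorphically to $w=0$. We have to estimate
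\[
\partial_{z'}^2g(\beta y,\beta'y)=4\big(\psi'(1)+\psi''(1)\big).
\]
For $1\le k\le m$, let $w_k\coloneqq\e^{-2\ii\pi k\theta}$. Periodicity in both variables gives
\[
\psi(w_k)=g(\beta y,\beta'y+\ii\pi k\theta)
=g\big(\beta y+\ii\pi k,\ \beta'y+\ii\pi k(1+\theta)\big)
=u\Big(y-x+\frac{\ii\pi k}{\beta}\Big).
\]
Hence $|\psi(w_k)|\le C\lambda^{1-\eta}$ by \eqref{eq:small}.

Let $\Pi$ be the polynomial of degree less than $m$ that interpolates $\psi$ at $w_1,\dots,w_m$. These points are at least $4|\theta|$ apart and lie within $2\pi m|\theta|$ of $1$. Lagrange's formula therefore gives
\[
|\Pi'(1)|+|\Pi''(1)|\le C\lambda^{1-\eta}\delta^{-2}.
\]
For $|w|\le2$, Hermite's formula for the remainder reads
\[
\psi(w)-\Pi(w)=\chi(w)\prod_{k=1}^m(w-w_k),
\qquad
\chi(w)=\frac1{2\ii\pi}\oint_{|v|=1/(2r)}\frac{\psi(v)\diff v}{(v-w)\prod_k(v-w_k)} .
\]
At $w=1$, the function $\chi$ and its first two derivatives are $O(r^m)$. The product and its first two derivatives are $O(\delta^{m-2})$. Since $m\ge3$ and $r\le C\e^{-2\beta_-(x-K)}$, the lemma follows.
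\end{proof}

\section{The chaos exponent of the SK model}\label{sec:SK}

In this section we use the notation
\[
\ell(\sigma)\coloneqq\frac1{\sqrt N}\sum_{j\ge2}g_{1j}\sigma_j,
\qquad R^-\coloneqq\frac1N\sum_{j\ge2}\sigma_j\tau_j .
\]

\subsection{Proof of Part (i) of Theorem \ref{thm:SK}}

Write $\beta'=\beta+\delta_N$ and take $\beta_-=\beta/2$, $\beta_+=2\beta$. We apply the results of Section~\ref{sec:general} to the sites whose field is of order $\sqrt{\log N}$. We then show that the rare reversals of these spins detect the full overlap.

For any values of the fields, $\rho_1(b,a)=\mu(\e^{-b\ell})/\mu(\e^{b\ell})$, where $\mu$ is a probability measure on the other spins that does not depend on $(g_{1j})_j$. So $\log\rho_1$ is an odd $2b$-Lipschitz function of $(g_{1j})_j$. The same is true at every site, and Gaussian concentration gives
\begin{equation}\label{eq:subgauss}
\P\big(|\log\rho_i(b,a)|>2bK\big)\le2\e^{-K^2/2}\qquad\text{for all }K\ge0 .
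\end{equation}

\emph{Step 1: sites with a large field.} By the assumption on $\alpha$, we can choose $p>2\alpha$, $d>1$ and $p'$ such that $\nu pd^2<p'<1-p$. Set
\[
K=\sqrt{2p\log N},\qquad x=dK,\qquad W=[x,x+1],\qquad
\lambda=2N^{-p},\qquad\varrho_N=N^{-p'} .
\]
For large $N$ we have $\varrho\ge\varrho_N$ on $W$. Put each site $i$ in a set $I$ independently, with probability $\1_W(h_i)\varrho_N/\varrho(h_i)$. The events $\{i\in I\}$ are then independent with probability $\varrho_N$. Given $I$, the fields in $I$ are i.i.d.\ uniform on $W$. Outside an event of probability $O(\e^{-cN\varrho_N})$, the size $n=|I|$ lies in $[N\varrho_N/2,2N\varrho_N]$, and then $\lambda n\ge N^{1-p-p'}$.

Condition on such a set $I$ and on $(h_i)_{i\notin I}$. Assumption \eqref{eq:ratio} holds by \eqref{eq:subgauss}. Choose $\eta$ with $p(1-\eta)>2\alpha$. As $x-K\to\infty$, Proposition~\ref{prop:extremal} and Lemma~\ref{lem:periods} bound the conditional expectation of $\var(F_1)$ by
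\[
C_m\big(N^{-c}+\e^{-2m\beta_-(1-1/d)x}\big)^{1/3}
\]
for every fixed $m$ and large $N$. Since $x=O(\sqrt{\log N})$, this conditional expectation is $O(\e^{-Mx})$ for every fixed $M$.

Now $nF_1=\sum_{i\in I}\1_{\{\sigma_i=\tau_i=-1\}}$. By the Cauchy--Schwarz inequality, $\E[\cov(R,nF_1)]=O(N\varrho_N\e^{-Mx})$ for every $M$. By symmetry between the sites, this says that
\begin{equation}\label{eq:cov}
\int_x^{x+1}\E\big[\cov(R,\1_{\{\sigma_1=\tau_1=-1\}})\,\big|\,h_1=y\big]\diff y=O(\e^{-Mx})
\qquad\text{for every }M .
\end{equation}

\emph{Step 2: freezing one spin.} An index $+$ will refer to the product Gibbs measure conditioned on $\sigma_1=\tau_1=1$. This measure does not depend on $h_1$. Let
\[
Y=\e^{-2\beta\ell(\sigma)},\qquad Y'=\e^{-2\beta'\ell(\tau)},\qquad
A=\e^{-2\beta y},\qquad A'=\e^{-2\beta'y}.
\]
By \eqref{eq:subgauss}, the moments of $\la Y\ra_+$ and $\la Y'\ra_+$ of any fixed order are bounded in $N$. If $h_1=y$, then
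\[
\cov(R,\1_{\{\sigma_1=\tau_1=-1\}})
=AA'\,\frac{\la(R^-+N^{-1}-\la R\ra)YY'\ra_+}{(1+A\la Y\ra_+)(1+A'\la Y'\ra_+)} .
\]
The Gibbs probability that $(\sigma_1,\tau_1)\ne(1,1)$ is at most $A\la Y\ra_++A'\la Y'\ra_+$. It follows that, uniformly in $y\in W$,
\begin{align*}
\E\big[\cov(R,\1_{\{\sigma_1=\tau_1=-1\}})\,\big|\,h_1=y\big]&=AA'\big(\E[\cov_+(R^-,YY')]+o(1)\big),\\
\E\big[\var(R)\,\big|\,h_1=y\big]&=\E[\var_+(R^-)]+o(1).
\end{align*}
The first line and \eqref{eq:cov} give
\begin{equation}\label{eq:covplus}
\E[\cov_+(R^-,YY')]\longrightarrow0 .
\end{equation}
Bessel's inequality for the $N$ independent indicators $\1_{\{i\in I\}}$, together with symmetry, gives
\[
\big|\E[\var(R)\mid1\in I]-\E[\var(R)]\big|\le(N\varrho_N)^{-1/2}.
\]
So the second line yields $V_N(\beta,\beta')=\E[\var_+(R^-)]+o(1)$. It remains to deduce from \eqref{eq:covplus} that $\E[\var_+(R^-)]\to0$.

\emph{Step 3: integrating the couplings of the frozen spin.} The frozen measure depends on $(\zeta_j,g_{1j})_{j\ge2}$ only through the variables $u_j=\kappa\zeta_j+g_{1j}/\sqrt N$, which have variance $v=\kappa^2+1/N$. We can write
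\[
g_{1j}=\frac{u_j}{v\sqrt N}+\Big(1-\frac1{Nv}\Big)^{1/2}\tilde g_j ,
\]
where the $\tilde g_j$ are i.i.d.\ standard Gaussian variables, independent of $u$ and of the frozen measure. Put $\phi(\sigma)=(u\cdot\sigma)/(Nv)$ and $c_N=4\beta\beta'(1-1/(Nv))$. Integrating over $\tilde g$, we get
\begin{equation}\label{eq:integrated}
\E[\cov_+(R^-,YY')]
=C_N\,\E\Big[\cov_+\big(R^-,\ \e^{-2\beta\phi(\sigma)-2\beta'\phi(\tau)}\e^{c_NR^-}\big)\Big],
\end{equation}
for a deterministic $C_N\ge1$.

Next we show that $\phi$ concentrates under the frozen measure. Write $u=\sqrt v\,r\hat u$ with $|\hat u|=1$. The radius $r$ is independent of $\hat u$ and has a chi distribution, whose density is bounded by an absolute constant. Moreover,
\[
\partial_r\la\hat u\cdot\sigma\ra_+=\beta\sqrt v\,\var_+(\hat u\cdot\sigma),
\qquad|\hat u\cdot\sigma|\le\sqrt N .
\]
Integrating over $r$ gives $\E[\var_+(\hat u\cdot\sigma)]\le C\sqrt N$. With $\mathcal B=\{r\le2\sqrt N\}$, we deduce that $\E[\1_{\mathcal B}\var_+(\phi(\sigma))]\le CN^{-1/2}$. The same holds for $\phi(\tau)$.

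We have $|\phi|\le r/(\kappa\sqrt N)$. The variable $r/\sqrt N$ has bounded exponential moments and $\P(\mathcal B^c)\to0$. So $\mathcal B^c$ contributes $o(1)$ to the expectation on the right of \eqref{eq:integrated}. On $\mathcal B$ we have $|\phi|\le2/\kappa$, and we may replace $\phi(\sigma)$ and $\phi(\tau)$ by their frozen means at a cost $o(1)$. Finally, $\cov_+(R^-,\e^{cR^-})\ge c\,\e^{-c}\var_+(R^-)$ for $c>0$, because $|R^-|\le1$. Since $c_N\to4\beta^2$, the expectation on the right of \eqref{eq:integrated} is at least $c'\,\E[\var_+(R^-)]-o(1)$ for some $c'>0$. With \eqref{eq:covplus}, this completes the proof. \qed

\subsection{Proof of Part (ii) of Theorem \ref{thm:SK}}

Part (ii) follows from \eqref{eq:stability} and the two lemmas below, in which its assumptions are in force.

The first lemma bounds the specific heat. It uses the log-concavity of the disorder conditioned on a Gibbs sample. This idea appears in recent work, see \cite{BoM} and, in essentially the form needed here, \cite[Section 9.5]{1D}.

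\begin{lem}\label{lem:heat}
For all $b>0$, we have $\E[\var_b(H_N)]\le N(\frac12+\E[s^2])$.
\end{lem}

\begin{proof}
Realize the fields as $h_i=s_i\zeta_i$ and condition on $(s_i)$. Then $H_N(\sigma)=\sum_Ac_AX_A\prod_{i\in A}\sigma_i$, where $X$ is a standard Gaussian vector and $\sum_Ac_A^2\le N/2+\sum_is_i^2$.

For fixed $\sigma$, the map $X_A\mapsto X_A\prod_{i\in A}\sigma_i$ preserves the law of $X$ and the value of $Z_{b,N}$. It exchanges $H_N(\sigma)$ with $H_N(\mathbf 1)$, where $\mathbf 1$ is the all-plus configuration. So the law of $H_N(\sigma)$ under $\E\la\cdot\ra_b$ is the law of $H_N(\mathbf1)$ under the Gaussian measure tilted by $2^N\cG_{b,N}(\mathbf1)$. This density is log-concave in $X$, because $\log Z_{b,N}$ is convex. By Lemma~\ref{lem:BL}, the variance of this law is at most $\sum_Ac_A^2$. It dominates the mean Gibbs variance.
\end{proof}

The second lemma says that the overlap does fluctuate at low temperature. The argument is of a classical type going back to Pastur and Shcherbina \cite{PS}. We include it to cover our fields and every large $\beta$.

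\begin{lem}\label{lem:RSB}
There is $\beta_0<\infty$ such that $\liminf_NV_N(\beta,\beta)>0$ for all $\beta\ge\beta_0$.
\end{lem}

\begin{proof}
Let $Z$ be a standard Gaussian variable independent of $h=h_1$. We first show that, for some $c_0>0$,
\begin{equation}\label{eq:GS}
\frac1N\E[\max H_N]\le\E|h+Z|-c_0\qquad\text{for all }N .
\end{equation}
The derivative of $q\mapsto\E|h+\sqrt qZ|$ at $q=1$ is the density $f>0$ of $h+Z$ at $0$. Apply Lemma~\ref{lem:Guerra} with $q=1-2f/b$, and use $\log(2\cosh y)\le|y|+\e^{-2|y|}$. As $b\to\infty$, this bounds the left side of \eqref{eq:GS} by
\[
\E|h+\sqrt qZ|+\frac{\|\varrho\|_\infty}{b^2}+\frac{f^2}b
=\E|h+Z|-\frac{f^2}b+o(1/b),
\]
which proves \eqref{eq:GS}.

Now suppose that $V_N(\beta,\beta)\to0$ along a subsequence. Let $\la\cdot\ra_0$ refer to the system at inverse temperature $\beta$ with site $1$ deleted, and set $q_N=\la R^-\ra_0\in[0,1]$. The law of $(\sigma_j)_{j\ge2}$ in the full system has density at least $1/\la\cosh\beta(h_1+\ell)\ra_0$ with respect to $\la\cdot\ra_0$, and this denominator is tight. Hence $\la(R^--q_N)^2\ra_0\to0$ and $q_N-\la R\ra\to0$ in probability.

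Given the reduced system, $\bar\ell\coloneqq\la\ell\ra_0$ is centered Gaussian with variance $q_N$. Given also two of its replicas, the vector $(\ell(\sigma),\ell(\tau),\bar\ell)$ is Gaussian. Up to errors that vanish in probability, its first two variances equal $1$ and all other entries of its covariance matrix equal $q_N$. Expanding the square therefore shows that
\[
\la\varphi(\ell)\ra_0-\E_Z\big[\varphi(\bar\ell+\sqrt{1-q_N}\,Z)\big]\longrightarrow0\quad\text{in }L^2,
\]
for $\varphi(y)=\e^{\pm\beta y}$ and $\varphi(y)=y\e^{\pm\beta y}$. Consequently, in probability,
\[
\la\sigma_1\ra=\tanh\beta(h_1+\bar\ell)+o(1),
\qquad
\la\sigma_1\ell\ra=\bar\ell\tanh\beta(h_1+\bar\ell)+\beta(1-q_N)+o(1).
\]
We may take expectations, because $\la\ell^2\ra\le\la\ell^2\e^{\beta|\ell|}\ra_0\la\e^{\beta|\ell|}\ra_0$ has bounded mean.

Along a further subsequence, $q_N$ converges in law to a random variable $q$. Take $q$, $h$ and $Z$ independent, and put $X=h+\sqrt qZ$. From $\E\la R\ra=\E[\la\sigma_1\ra^2]$ we obtain
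\[
\E[1-q]=\E[\sech^2\beta X]\le2\|\varrho\|_\infty/\beta .
\]
The mean energy $N^{-1}\E\la H_N\ra=\E\la\sigma_1(h_1+\ell/2)\ra$ converges to
\[
\E\big[(h+\tfrac12\sqrt qZ)\tanh\beta X\big]+\frac\beta2\,\E[\sech^2\beta X]
=\E[X\tanh\beta X]+\frac\beta2\,\E\big[(1-q)\sech^2\beta X\big],
\]
where we integrated by parts in $Z$. The right side is at least
\[
\E|X|-\frac1\beta\ \ge\ \E|h+Z|-\E[1-q]-\frac1\beta\ \ge\ \E|h+Z|-\frac{1+2\|\varrho\|_\infty}\beta .
\]
This contradicts \eqref{eq:GS} when $\beta>(1+2\|\varrho\|_\infty)/c_0$.
\end{proof}

\appendix
\section{Some classical tools}\label{app}

The first lemma is an elementary form of the two-constants theorem.

\begin{lem}\label{lem:growth}
Let $Y\ge1$, $\eta\in(0,1)$ and $\Lambda=(28Y)^{1/\eta}$. If $u$ is holomorphic and bounded by $1$ on $\{|z|<\Lambda\}$, and $\int_0^1|u|\le\lambda$ with $0<\lambda\le1$, then $|u(z)|\le140\,Y\lambda^{1-\eta}$ for $|z|\le Y$.
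\end{lem}

\begin{proof}
Let $d\ge1$ be the least integer with $\Lambda^{-d}\le\lambda$, and let $Q$ be the Taylor polynomial of $u$ at $0$ of degree $d-1$. By Cauchy's estimates, $|u(z)-Q(z)|\le2(|z|/\Lambda)^d$ for $|z|\le\Lambda/2$. In particular $\int_0^1|Q|\le3\lambda$.

Expand $Q(z)=\sum_{k<d}c_kP_k(2z-1)$ in Legendre polynomials. These satisfy $|P_k|\le1$ on $[-1,1]$ and $|P_k(w)|\le(2|w|+1)^k$ on $\C$. Hence $|c_k|\le3\lambda(2k+1)$ and, for $|z|\le Y$,
\[
|u(z)|\le3\lambda d^2(7Y)^d+2\lambda Y^d\le5\lambda(28Y)^d .
\]
We conclude using $(28Y)^{d-1}=\Lambda^{\eta(d-1)}\le\lambda^{-\eta}$.
\end{proof}

The second is a special case of the Brascamp--Lieb inequality \cite{BL}.

\begin{lem}\label{lem:BL}
If the law of $X\in\R^d$ has a log-concave density with respect to the standard Gaussian measure, then the variance of $c\cdot X$ is at most $|c|^2$ for every $c\in\R^d$.
\end{lem}

The last is Guerra's replica-symmetric bound, see \cite[Theorem 1.3.7]{Ta}.

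\begin{lem}\label{lem:Guerra}
Consider the SK model with i.i.d.\ square-integrable fields. For all $b>0$ and $q\in[0,1]$, with $Z$ a standard Gaussian variable independent of $h_1$,
\[
\frac1N\E[\log Z_{b,N}]\le\E\big[\log\big(2\cosh b(h_1+\sqrt qZ)\big)\big]+\frac{b^2}4(1-q)^2 .
\]
\end{lem}

\end{document}
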